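\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mdframed}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lotsizing}{\textsf{CMILS}\xspace}
\newcommand{\hcost}{\mathsf{hcost}}
\newcommand{\opt}{\mathsf{opt}}

\title{A Simple 7-Approximation Algorithm for Non-Uniform Capacitated
Multi-Item Lot-Sizing via Polychromatic Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the capacitated multi-item lot-sizing (\lotsizing) problem, demands with
deadlines are served by orders. An order in period $s$ has a fixed cost $K_s$
and a hard capacity $C_s$, and units that arrive early pay a holding cost. The
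objective is the total of the two kinds of cost.

Li (SODA 2017) obtained a $10$-approximation for arbitrary capacities. His
proof reduces the problem to interval knapsack covering, reduces that to laminar
knapsack covering, and ends with iterative rounding. We give a short proof of his
theorem, and the ratio improves to $7$, or to $6+\epsilon$ after a change of
parameters.

We use a subfamily of Li's covering inequalities, and round in one step: make
copies of the fractional orders, color the copies greedily, and keep the cheapest
color. The coloring rule is the one that Asinowski et al.\ found for bottomless
rectangles.
\end{abstract}

\section{Introduction}

Lot-sizing, which goes back to Wagner and Whitin \cite{WW58}, is the problem of
timing orders against known demands. Frequent orders are expensive to place, and
rare orders create inventory that is expensive to keep. Capacities on the orders
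add a knapsack component to this trade-off, and the natural linear programming
relaxation then has unbounded integrality gap.

For several items and capacities that vary over time, Li \cite{Li17} gave the
first constant approximation, with ratio $10$. This paper gives a simpler proof
of that result, with a smaller constant. Apart from standard facts about network
flows and the ellipsoid method, everything that we use is proved below.

\paragraph{Problem Definition}
An instance of \lotsizing has periods $[T]$ and items $[N]$. Item $i$ needs
$d_i>0$ units by its deadline $r_i\in[T]$. An order in period $s$ costs $K_s>0$
and supplies up to $C_s>0$ units, shared arbitrarily among the items. A unit of
item $i$ supplied in period $s\le r_i$ pays the holding cost $h_i(s)$, where
$h_i$ is non-increasing and $h_i(r_i)=0$. A product with several demands is
represented by several items.

Let $y_s\in\{0,1\}$ indicate an order in period $s$, and let $x_{s,i}\ge 0$ be
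the fraction of item $i$ that it supplies, with $x_{s,i}=0$ for $s>r_i$. The
pair $(x,y)$ is a feasible solution if $\sum_s x_{s,i}=1$ for all $i$ and
$\sum_i d_ix_{s,i}\le C_sy_s$ for all $s$. We minimize
\[
  \sum_{s\in[T]}K_sy_s+\hcost(x),\qquad\text{where}\quad
  \hcost(x):=\sum_{i\in[N]}d_i\sum_{s\in[r_i]}h_i(s)\,x_{s,i}.
\]
For fixed $y$, the best $x$ is found by solving a transportation problem in the
variables $d_ix_{s,i}$. We assume that the data are rational and that a feasible
solution exists, and we write $\opt$ for the optimum cost.

\paragraph{Known Results}
With one product, the capacitated problem is weakly NP-hard \cite{FLR80} and has
an FPTAS \cite{HW01}. Paul and Williamson \cite{PW20} extended the FPTAS to
costs with the Monge property. With many products, Levi, Lodi and Sviridenko
\cite{LLS08} proved strong NP-hardness and gave a $2$-approximation for equal
capacities.

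For the general problem, the only earlier constant approximation that we know of
is Li's \cite{Li17}. He adds covering inequalities to the LP and extracts from a
fractional solution a capacity requirement for each time interval. A recursive
splitting procedure replaces the intervals by a laminar family. The laminar
instance is then solved by iterative rounding, with two types of constraints that
are updated as variables become integral.

\subsection{Our Results and Techniques}

\begin{theorem}\label{thm:main}
\lotsizing with arbitrary capacities has a deterministic polynomial-time
$7$-approximation algorithm.
\end{theorem}

In particular, this proves the main theorem of \cite{Li17}. Our rounding loses
a factor $7$ on the ordering cost and $7/3$ on the holding cost, where Li's loses
$10$ and $5/2$. Remark~\ref{rem:eps} lowers the ratio to $6+\epsilon$.

We keep the first stage of Li's approach. Our inequalities are a subfamily of
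his, and the interval requirements and Lemma~\ref{lem:assign} are his, with a
different constant. The change is in how the requirements are met.

Suppose that each fractional order is replaced by a number of copies
proportional to its LP value. For a single knapsack constraint, Carr et al.\
\cite{CFL00} sort the copies by capacity, deal them cyclically into buckets and
keep the cheapest bucket. For equal capacities, Levi et al.\ \cite{LLS08} sample
evenly along the time axis. We need buckets that are spread well in both
respects: each should get a fair share of the copies that lie in any given
interval and have capacity above any given threshold.

In the (time, capacity) plane these sets are three-sided rectangles, and
Asinowski et al.\ \cite{ACC13} have a very short greedy argument that colors
points evenly with respect to such rectangles. We apply it to the copies and
integrate over the threshold. This yields one linear inequality
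(Theorem~\ref{thm:round}), and adding it to a covering inequality gives the
required capacity. No laminar family, vertex solution or second type of
constraint is involved.

Capacity thresholds have been used for covering problems before
\cite{CGK10,BP14}, and the link between such colorings and weighted covering is
also known \cite{Var10}. Our contribution is Theorem~\ref{thm:round} and its use
for lot-sizing.

\section{Preliminaries}

\paragraph{Notations}
For $S\subseteq[T]$ and $I\subseteq[N]$, we abbreviate
$C(S)=\sum_{s\in S}C_s$, $K(S)=\sum_{s\in S}K_s$, $d(I)=\sum_{i\in I}d_i$ and
$x_{S,i}=\sum_{s\in S}x_{s,i}$. An \emph{interval} is a set
$(a,b]=\{a+1,\dots,b\}$ with $0\le a<b\le T$, and $[a]=\{1,\dots,a\}$ is empty
for $a=0$.

\paragraph{Rounding or Finding a Violated Inequality}
As in \cite{CFL00,LLS08,Li17}, we never solve our exponentially large LP.
Instead, the rounding algorithm serves as a separation oracle until it first
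succeeds. We use the ellipsoid method in the following form
\cite[Section~6.4]{GLS88}. Let $P\subseteq\R^n$ be defined by linear inequalities
of encoding length at most $\varphi$ each. Suppose an oracle, given a rational
point, either confirms that it is in $P$ or returns a defining inequality that it
violates. Then one can find a point of $P$, or conclude that $P=\emptyset$, in
oracle time polynomial in $n$ and $\varphi$.

\paragraph{Rounding for All Intervals at Once}
The next theorem takes the place of both knapsack covering theorems of
\cite{Li17}. It assumes no constraints on $z$ beyond $0\le z_s\le1$, and the set
that it produces does not depend on the requirements to be met.

\begin{theorem}[\bf Main Theorem for Interval Rounding]\label{thm:round}
Given a rational vector $z\in[0,1]^T$, one can find in polynomial time a set
$S\subseteq\{s:z_s>0\}$ with $K(S)\le\sum_sK_sz_s$ such that, for every interval
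$J$ and every real $D>0$,
\begin{equation}\label{eq:round}
  \sum_{s\in J}\min\set{C_s,D}z_s\;\le\;3\,C(S\cap J)+4D.
\end{equation}
\end{theorem}

Thus, if the left side is at least $7D$, then $S$ has capacity at least $D$ in
$J$. This is the source of our ratio.

\paragraph{Organization}
Section~\ref{sec:lotsizing} derives Theorem~\ref{thm:main} from
Theorem~\ref{thm:round}, and Section~\ref{sec:coloring} proves
Theorem~\ref{thm:round}.

\section{Approximation Algorithm for Capacitated Multi-Item Lot-Sizing}
\label{sec:lotsizing}

We work with the following LP, in which $x_{s,i}=0$ for $s>r_i$ as before.

\begin{mdframed}
\[
  \min\quad\sum_{s\in[T]}K_sy_s+\hcost(x)\qquad\text{s.t.}
\]
\begin{equation}\label{eq:basic}
  x_{[r_i],i}=1,\qquad x_{s,i}\ge0,\qquad 0\le y_s\le1,
  \qquad\forall i\in[N],\ s\in[T];
\end{equation}
\begin{equation}\label{eq:cover}
  \sum_{s\in(a,b]\setminus A}\min\set{C_s,D}y_s+\sum_{i\in I}d_i\,x_{[a],i}
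  \;\ge\;D,
\end{equation}
for all intervals $(a,b]$, $A\subseteq(a,b]$ and
$I\subseteq\{i:r_i\in(a,b]\}$ such that $D:=d(I)-C(A)>0$.
\end{mdframed}

Constraint~\eqref{eq:cover} is Li's covering inequality with $S_1=A$ and
$S_2=(a,b]\setminus A$. To check that it is valid, take a feasible solution.
All $d(I)$ units of the items in $I$ are supplied by period $b$, and at most
$C(A)$ of them come from $A$. The remaining units, at least $D$ in number, come
from $(a,b]\setminus A$ or from $[a]$. So \eqref{eq:cover} holds with $C_s$ in
place of $\min\set{C_s,D}$. The minimum matters only if some order placed in
$(a,b]\setminus A$ has $C_s>D$, and then that order alone contributes $D$.

\paragraph{Rounding a Fractional Solution}
Fix a rational point $(x,y)$ satisfying \eqref{eq:basic}, and give each interval
the requirement
\[
  R_{a,b}:=\sum_{i:\,r_i\in(a,b]}d_i\max\set{1-\tfrac73x_{[a],i},\,0}.
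\]

\begin{lemma}\label{lem:assign}
If $S^*\subseteq[T]$ has $C(S^*\cap(a,b])\ge R_{a,b}$ for every interval
$(a,b]$, then the orders in $S^*$ can serve all demands with holding cost at most
$\frac73\hcost(x)$.
\end{lemma}

\begin{proof}
Let $F_i(s)=\min\set{\frac73x_{[s],i},1}$, so that $F_i(0)=0$ and $F_i(r_i)=1$.
Cut the demand of item $i$ into pieces $(s,i)$, $s\in[r_i]$. Piece $(s,i)$ has
size $d_i(F_i(s)-F_i(s-1))\le\frac73d_ix_{s,i}$ and \emph{window}
$\{s,\dots,r_i\}$. Inside its window it pays at most $h_i(s)$ per unit. It
therefore suffices to serve every piece, fractionally, inside its window.

By the supply--demand form of Hall's theorem, this is possible if every set of
pieces has total size at most $C(S^*\cap U)$, where $U$ is the union of their
windows. Split $U$ into maximal intervals; each of the windows lies in one of
them. The total size of all pieces whose windows lie in an interval $(a,b]$ is
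$\sum_{i:\,r_i\in(a,b]}d_i(1-F_i(a))=R_{a,b}\le C(S^*\cap(a,b])$. Summing over
the maximal intervals of $U$ gives Hall's condition.
\end{proof}

\begin{lemma}\label{lem:round-or-cut}
In polynomial time, one can find either a constraint \eqref{eq:cover} that
$(x,y)$ violates, or a feasible solution of cost at most
$7\sum_sK_sy_s+\frac73\hcost(x)$.
\end{lemma}

\begin{proof}
Let $S^+=\{s:y_s\ge1/7\}$. Put $z_s=0$ for $s\in S^+$ and $z_s=7y_s$ for
$s\notin S^+$, and let $S$ be the set given by Theorem~\ref{thm:round}. Then $S$
is disjoint from $S^+$, and $S^*:=S^+\cup S$ has $K(S^*)\le7\sum_sK_sy_s$.

For each interval $J=(a,b]$, take
\[
  A=S^+\cap J,\qquad I=\set{i:r_i\in J,\ x_{[a],i}<\tfrac37},\qquad
  D=d(I)-C(A),\qquad e=\sum_{i\in I}d_i\,x_{[a],i},
\]
so that $R_{a,b}=d(I)-\frac73e$. If $D\le0$, then
$C(S^*\cap J)\ge C(A)\ge d(I)\ge R_{a,b}$. If $D>0$, we test \eqref{eq:cover}
for $J$, $A$ and $I$, and return it if it is violated. If it holds, then together
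with \eqref{eq:round} it gives
\[
  7(D-e)\;\le\;\sum_{s\in J}\min\set{C_s,D}z_s\;\le\;3\,C(S\cap J)+4D.
\]
Hence $C(S\cap J)\ge D-\frac73e$, and adding $C(A)$ to both sides gives
$C(S^*\cap J)\ge R_{a,b}$.

So if none of these $O(T^2)$ tests finds a violation, Lemma~\ref{lem:assign}
applies to $S^*$. We return $S^*$ with an optimal assignment of the demands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rescale the units of product and of cost so that all data are integers. Then
$\opt$ is an integer, by the integrality of the transportation problem.

For an integer $B$, run the ellipsoid method on the polytope $P_B$ defined by
\eqref{eq:basic}, \eqref{eq:cover} and $\sum_sK_sy_s+\hcost(x)\le B$. At each
point that it queries or outputs, check \eqref{eq:basic} and the cost bound
directly, and if they hold, apply Lemma~\ref{lem:round-or-cut}. Either we have a
violated inequality to hand back, or we have a feasible solution of cost at most
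$7B$, in which case we stop and call $B$ a \emph{success}. Until we stop, all our
answers are correct for $P_B$. So in polynomial time either $B$ is a success, or
we learn that $P_B=\emptyset$ and hence that $B<\opt$.

The value $-1$ is not a success, while $\sum_sK_s+\sum_id_ih_i(1)\ge\opt$ is.
Binary search between them finds a success $B$ such that $B-1$ is not one. Then
$B\le\opt$, and the solution found for $B$ costs at most $7\,\opt$.
\end{proof}

\section{Interval Rounding via Polychromatic Coloring}\label{sec:coloring}

It remains to prove Theorem~\ref{thm:round}. The following lemma and its proof
are due to Asinowski et al.\ \cite[Theorem~3.1]{ACC13}, who have $3k-2$ in place
of $3k$. Property (a) is an invariant of their algorithm. We need it as well, so
we give the whole argument.

\begin{lemma}\label{lem:color}
Let $L$ be a sequence of $n$ tokens, each with a height, and let $L_t$ be the
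subsequence of tokens of height at least $t$. For any integer $k\ge1$, one can
color some of the tokens with colors from $[k]$, in time polynomial in $n$ and
$k$, so that
\begin{enumerate}
\item[\textup{(a)}] any two tokens of the same color are at least $k$ positions
apart in $L$;
\item[\textup{(b)}] for every $t$, any $3k$ consecutive tokens of $L_t$ include
all $k$ colors.
\end{enumerate}
\end{lemma}

\begin{proof}
Build $L$ from the empty sequence by inserting the tokens, uncolored, from
highest to lowest. We maintain (a) for the current sequence; an insertion cannot
destroy it.

After each insertion, repeat the following as long as some block of $3k$
consecutive tokens misses some color $c$. The middle $k$ tokens of the block do
not use $c$, and by (a) they use each other color at most once. So one of them is
uncolored, and we give it color $c$. This keeps (a), because the $k$ tokens on
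either side of it lie in the block and do not have color $c$.

Each repetition colors a new token, so there are at most $n$ in total. Every
nonempty $L_t$ is the current sequence after some insertion. It satisfies (b)
when the repetitions for that insertion end, and no color is changed afterwards.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Let $k=T$. Give each period $s$ exactly $\lfloor kz_s\rfloor$ tokens of height
$C_s$, list all tokens in order of their periods, and color them by
Lemma~\ref{lem:color}. Let $S_c$ be the set of periods that own a token of color
$c$. Period $s$ belongs to at most $kz_s$ of these $k$ sets, so the cheapest one,
$S=S_c$, has $K(S)\le\sum_sK_sz_s$ and contains no period with $z_s=0$.

Fix an interval $J$ and a threshold $t>0$, and let $J_t=\{s\in J:C_s\ge t\}$.
The tokens of one period are consecutive in $L$ and there are at most $k$ of
them, so by (a) at most one has color $c$. Hence exactly $q:=|S\cap J_t|$ of the
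tokens of $J_t$ have color $c$. The tokens of $J_t$ are consecutive in $L_t$, so
by (b) they cannot contain $q+1$ disjoint blocks of length $3k$. That is,
$\sum_{s\in J_t}\lfloor kz_s\rfloor<3k(q+1)$. Removing the floors adds at most
$T$ to the left side, and dividing by $k$ gives
\begin{equation}\label{eq:threshold}
  \sum_{s\in J_t}z_s\;\le\;3\,|S\cap J_t|+3+\frac Tk\;=\;3\,|S\cap J_t|+4.
\end{equation}
Now integrate over $0<t\le D$. A period $s\in J$ lies in $J_t$ for a range of
$t$ of length $\min\set{C_s,D}$, so
\[
  \sum_{s\in J}\min\set{C_s,D}z_s\;\le\;3\sum_{s\in S\cap J}\min\set{C_s,D}+4D
  \;\le\;3\,C(S\cap J)+4D.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:eps}
For rational $0<\epsilon\le1$, take $k=\lceil T/\epsilon\rceil$. The constant $4$
in \eqref{eq:threshold} and \eqref{eq:round} then becomes $3+\epsilon$.
Section~\ref{sec:lotsizing} goes through with $6+\epsilon$ in place of every $7$,
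including those in $\frac17$, $\frac73$ and $\frac37$, since it uses only that
$7-4=3$. This gives a $(6+\epsilon)$-approximation in time polynomial in the
input size and $1/\epsilon$.
\end{remark}

\end{document}
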